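\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathfrak C}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Sol}{\mathfrak S}

\begin{document}

\title[Nilpotentizers of positive measure]{Profinite groups with nilpotentizers of positive measure: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a profinite group in which each element has positive probability of generating a pronilpotent subgroup with a random element. Detomi, Lucchini, Morigi and Shumyatsky proved that the groups with this property are exactly those with open hypercenter, or equivalently the finite-by-pronilpotent ones. We give a short proof, based on counting Sylow subgroups of a finite group. It uses neither the classification of finite simple groups nor Wilson's theorem on the probability of generating a nilpotent subgroup, on which the original proof rests. The profinite form of Wilson's theorem is obtained along the way.
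\end{abstract}

\maketitle

\section{Introduction}

Fix a class $\CC$ of finite groups, closed under taking subgroups, quotients and direct products, and a profinite group $G$ with normalized Haar measure $\mu$. Generation in $G$ is understood topologically. For $x\in G$ put
\[
\Omega_\CC(x,G)=\{y\in G\mid \langle x,y\rangle \text{ is pro-}\CC\},\qquad
P_\CC(x,G)=\mu(\Omega_\CC(x,G)).
\]
Let $\Omega_\CC(G)$ be the intersection of all the sets $\Omega_\CC(x,G)$, and let $P_\CC(G,G)$ be the measure of the set of pairs in $G\times G$ that generate a pro-$\CC$ subgroup. The group $G$ is called \emph{$\CC$-positive} if $P_\CC(x,G)$ is never zero, and \emph{$\CC$-bounded-positive} if $\inf_{x\in G}P_\CC(x,G)>0$.

These notions are due to Detomi, Lucchini, Morigi and Shumyatsky \cite{DLMS}, who proved the three theorems below. The first was derived in \cite{DLMS} from the Baire category theorem. As we shall see, integration is enough.

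\begin{thm}\label{general}
Every $\CC$-positive profinite group $G$ satisfies $P_\CC(G,G)>0$.
\end{thm}

Write $\Sol$ and $\NN$ for the classes of finite soluble and finite nilpotent groups. By theorems of Wilson \cite{Wsol,Wnil}, the inequality $P_\Sol(G,G)>0$ forces $G$ to be virtually prosoluble, and $P_\NN(G,G)>0$ forces it to be virtually pronilpotent. For the class $\Sol$ this leads at once to the next result, in which $R(G)$ is the prosoluble radical.

\begin{thm}\label{soluble}
For a profinite group $G$, each of the following conditions implies the others:
\begin{enumerate}
\item $G$ is $\Sol$-positive;
\item $G$ is $\Sol$-bounded-positive;
\item $P_\Sol(G,G)>0$;
\item $G$ is virtually prosoluble;
\item $\mu(\Omega_\Sol(G))=|G:R(G)|^{-1}>0$.
\end{enumerate}
\end{thm}

We include this deduction for completeness. Apart from the shorter proof of Theorem~\ref{general}, we have nothing new to offer in the soluble case, where we quote the same deep results as \cite{DLMS}.

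Our subject is the class $\NN$, for which a virtually pronilpotent group need not be positive and the real work of \cite{DLMS} takes place. The \emph{hypercenter} $Z_\infty(G)$ is the closed normal subgroup formed by the elements whose image in each finite continuous quotient lies in the hypercenter of that quotient. The main theorem is the following.

\begin{thm}\label{nilpotent}
For a profinite group $G$, each of the following conditions implies the others:
\begin{enumerate}
\item $G$ is $\NN$-positive;
\item $G$ is $\NN$-bounded-positive;
\item $Z_\infty(G)$ is open, and $\mu(\Omega_\NN(G))=|G:Z_\infty(G)|^{-1}>0$;
\item $G$ is finite-by-pronilpotent.
\end{enumerate}
\end{thm}

The proof in \cite{DLMS} takes an open pronilpotent subgroup from Wilson's theorem \cite{Wnil}. It then combines a second Baire category argument, an estimate involving Hall subgroups, and a description of the hypercenter by Sylow normalizers. We replace all of this, including Wilson's theorem, with one statement about the Fitting subgroup $F(G)$ of a finite group.

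\begin{prop}\label{half}
Let $G$ be a finite group, $N$ a normal subgroup with $G/N$ nilpotent, $Y$ a coset of $N$, and $x\in G$. If $\langle x,y\rangle$ is nilpotent for more than half of the elements $y\in Y$, then $x\in F(G)$.
\end{prop}

A closed set of positive measure almost fills some coset of an open normal subgroup. Applying this observation and Proposition~\ref{half} to the set of pronilpotent pairs, we get an open pronilpotent normal subgroup. Applying them again to finitely many of the sets $\Omega_\NN(x,G)$, we get an open subgroup of the hypercenter. The proof of Theorem~\ref{nilpotent} is given in full and relies only on textbook results, chiefly the theorems of Sylow, Baer--Suzuki, Schur and Fubini.

The closest earlier work is that of Casolo and Gheri. Casolo \cite{Casolo} proved that if $H$ is a $p$-subgroup of a finite group $G$, then the proportion of $y\in G$ with $H$ subnormal in $\langle H,y\rangle$ equals the proportion of Sylow $p$-subgroups containing $H$. Gheri \cite{Gheri} used this formula to show, without the classification of finite simple groups, that a finite group is nilpotent if more than half of its pairs generate nilpotent subgroups. The idea of passing from nilpotency to Casolo's formula is his, and the case $N=G$ of Proposition~\ref{half} follows, with the better constant $1/3$, from \cite[Corollary 2.2]{Gheri}. What we add is that the formula holds on each coset of $N$ (Lemma~\ref{count}), and that this suffices for the profinite problem. Our proof of the formula uses cancellations of chains that are familiar from the theory of $p$-subgroup complexes (compare \cite{Quillen,KR}). A related profinite result is due to Garonzi, Lucchini and Otmen \cite[Theorem 8]{GLO}: an element $x$ with $P_\NN(x,G)>0$ lies in the Fitting subgroup of an open subgroup. We do not use it.

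\section{Proof of Theorems \ref{general} and \ref{soluble}}

We begin with the measure theory needed in the paper. Set
\[
\Theta_\CC=\{(x,y)\in G\times G\mid \langle x,y\rangle \text{ is pro-}\CC\}.
\]
A pair lies in $\Theta_\CC$ exactly when its image in every finite continuous quotient of $G$ generates a group in $\CC$. Hence $\Theta_\CC$ is closed, and so are its sections $\Omega_\CC(x,G)$.

The following density lemma is standard; see \cite{LP} for arguments of this kind. It will be used in the next section.

\begin{lemma}\label{density}
Let $A$ be a closed subset of a profinite group $G$ with $\mu(A)>0$, and let $0<c<1$. There is an open normal subgroup $N_0$ such that every open normal subgroup $N\le N_0$ has a coset $gN$ with $\mu(A\cap gN)>c\,\mu(N)$.
\end{lemma}

\begin{proof}
By regularity of $\mu$, there is an open set $U\supseteq A$ with $c\,\mu(U)<\mu(A)$. By compactness of $A$, there is an open normal subgroup $N_0$ with $AN_0\subseteq U$. For $N\le N_0$ we then have $\mu(A)>c\,\mu(AN)$. Since $AN$ is a disjoint union of finitely many cosets of $N$, one of these is as required.
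\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The Haar measure of $G\times G$ is the Radon product of $\mu$ with itself. Fubini's theorem for Radon products \cite[Section 7.4]{Folland} applies to every Borel set, with no countability assumption on $G$. It shows that $x\mapsto P_\CC(x,G)$ is measurable and that
\begin{equation}\label{fubini}
P_\CC(G,G)=\mu(\Theta_\CC)=\int_G P_\CC(x,G)\,d\mu(x).
\end{equation}
The integral of a positive function is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
Theorem~\ref{general} gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is Wilson's theorem on the soluble case, recalled in the introduction. By \cite[Theorem 1.1]{GKPS}, every finite group $H$ satisfies $\Omega_\Sol(H)=R(H)$. Taking all finite continuous quotients gives $\Omega_\Sol(G)=R(G)$, whence (4)$\Rightarrow$(5). Finally, (5)$\Rightarrow$(2) because $\Omega_\Sol(G)\subseteq\Omega_\Sol(x,G)$ for all $x$, and (2)$\Rightarrow$(1) is clear.
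\end{proof}

\section{The nilpotent case}

We first prove the coset version of Casolo's formula, which is recovered by taking $N=G$. The proof uses the fact that a proper subgroup of a finite $p$-group is properly contained in its normalizer.

\begin{lemma}\label{count}
Let $G$ be a finite group, $N$ a normal subgroup with $G/N$ nilpotent, $Y$ a coset of $N$, and $H$ a $p$-subgroup of $G$. The proportion of elements of $Y$ that normalize some $p$-subgroup containing $H$ is equal to the proportion of Sylow $p$-subgroups of $G$ that contain $H$.
\end{lemma}

\begin{proof}
Let $s(H)$ be the number of elements of $Y$ that normalize some $p$-subgroup containing $H$. A \emph{chain} is a sequence $\sigma=(Q_0<\dots<Q_k)$ of $p$-subgroups of $G$, with $k\ge0$, and its \emph{sign} is $(-1)^k$. Let $Y_\sigma$ be the set of elements of $Y$ that normalize every term of $\sigma$. For each $p$-subgroup $Q$, including the trivial one, define
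\[
w(Q)=\sum_{\sigma:\;Q_0=Q}(-1)^k\,|Y_\sigma|.
\]
Then
\begin{equation}\label{sum}
s(H)=\sum_{Q\ge H}w(Q).
\end{equation}
Indeed, an element $y\in Y$ contributes to the right side the sum of the signs of the chains formed by $y$-invariant $p$-subgroups containing $H$. If there are no such subgroups, it contributes $0$. Otherwise their intersection $D$ is the smallest of them. Adding or removing $D$ as first term matches the chains other than $(D)$ in pairs of opposite sign, so $y$ contributes $1$.

Let $n$ be the number of Sylow $p$-subgroups of $G$. By \eqref{sum}, it suffices to prove that $w(Q)=|Y|/n$ if $Q$ is a Sylow $p$-subgroup, and $w(Q)=0$ if it is not.

Suppose that $Q$ is a Sylow $p$-subgroup. As $G/N$ is nilpotent, $QN$ is normal in $G$ and so contains all Sylow $p$-subgroups. Thus $N$ permutes them transitively, and $Q^y$ runs through them equally often as $y$ runs through $Y$. The only chain starting at $Q$ is $(Q)$, so $w(Q)=|Y\cap N_G(Q)|=|Y|/n$.

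Now suppose that $Q$ is not a Sylow $p$-subgroup. We use induction on $|G:Q|$, for all $G$, $N$ and $Y$ at once. If $Q$ is normal in $G$, then $s(Q)=|Y|$ and $Q$ lies in every Sylow $p$-subgroup. So \eqref{sum} and induction give $|Y|=w(Q)+n\cdot|Y|/n$, that is, $w(Q)=0$.

It remains to treat the case where $L=N_G(Q)$ is a proper subgroup. Consider a chain starting at $Q$ whose terms do not all lie in $L$. Let $Q_i$ be its first term not contained in $L$, and put $R=Q_i\cap L=N_{Q_i}(Q)$. Then $Q_{i-1}\le R<Q_i$ and $R\ne Q$. Remove $R$ from the chain if $R=Q_{i-1}$, and insert it otherwise. This operation is an involution on the chains under consideration, and it reverses signs. It leaves $Y_\sigma$ unchanged, since an element normalizing $Q$ and $Q_i$ also normalizes $R$. These chains therefore cancel, and only the chains inside $L$ are left in $w(Q)$.

All the sets $Y_\sigma$ involved lie in $Y\cap L$, so we may assume that $Y\cap L$ is nonempty. It is then a coset of $N\cap L$ in $L$, and $w(Q)$ is unchanged when $(G,N,Y)$ is replaced by $(L,N\cap L,Y\cap L)$. The group $L/(N\cap L)$ is nilpotent, and $Q$ is not a Sylow $p$-subgroup of its normalizer $L$. Hence $w(Q)=0$ by induction.
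\end{proof}

Recall the Baer--Suzuki theorem \cite[Chapter 3, Theorem 8.2]{Gor}: if $z$ is an element of a finite group $G$ and $\langle z,z^g\rangle$ is a $p$-group for all $g\in G$, then $z\in O_p(G)$.

\begin{proof}[Proof of Proposition \ref{half}]
Let $p$ be a prime and $z$ the $p$-part of $x$. If $\langle x,y\rangle$ is nilpotent, then $y$ normalizes its Sylow $p$-subgroup, which contains $z$. By Lemma~\ref{count}, more than half of the Sylow $p$-subgroups of $G$ contain $z$. The same is true of each conjugate $z^g$, so some Sylow $p$-subgroup contains both $z$ and $z^g$. By the Baer--Suzuki theorem, $z\in O_p(G)$. As $p$ was arbitrary, $x\in F(G)$.
\end{proof}

In the next statement, proportions refer to Haar measure.

\begin{cor}\label{cosets}
Let $N$ be an open normal subgroup of a profinite group $G$, and let $u,v\in G$.
\begin{enumerate}
\item[(a)] If $\langle x,y\rangle$ is pronilpotent for more than three quarters of the pairs $(x,y)\in uN\times vN$, then $N$ is pronilpotent.
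\item[(b)] If $N$ is pronilpotent and $\langle u,y\rangle$ is pronilpotent for more than half of the elements $y\in vN$, then $N\langle u\rangle$ is pronilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
The proportions cannot decrease when we factor out an open normal subgroup of $G$ contained in $N$, and the conclusions can be checked in these quotients. So we may assume that $G$ is finite, and also that $G=N\langle u,v\rangle$. Then $G/N$ is an image of a nilpotent subgroup $\langle x,y\rangle$ with $x\in uN$ and $y\in vN$, so it is nilpotent.

(a) More than half of the elements $x\in uN$ satisfy the hypothesis of Proposition~\ref{half} with $Y=vN$, for otherwise the proportion of nilpotent pairs would be at most $\frac12+\frac12\cdot\frac12=\frac34$. Thus $F(G)\cap uN$, which is a coset of $F(G)\cap N$, has more than $|N|/2$ elements. It follows that $N\le F(G)$.

(b) Here $N\le F(G)$, and $u\in F(G)$ by Proposition~\ref{half}.
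\end{proof}

The remaining lemma has nothing to do with probability and is known; see \cite[Proposition 2.1]{AZ} for the finite case of (a) and \cite{KOS} for a quantitative form of (b). We include a proof to keep the argument self-contained.

\begin{lemma}\label{hyper}
Let $G$ be a profinite group. Then
\begin{enumerate}
\item[(a)] $\Omega_\NN(G)=Z_\infty(G)$;
\item[(b)] $Z_\infty(G)$ is open if and only if $G$ is finite-by-pronilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z_\infty(G)$.

(a) Both sets are determined by the finite quotients, so assume that $G$ is finite. Since $Z\langle x\rangle$ is nilpotent for every $x$, we have $Z\subseteq\Omega_\NN(G)$. Conversely, let $z$ be the $p$-part of an element of $\Omega_\NN(G)$. Then $z$ commutes with all $p'$-elements, and $z\in O_p(G)$ by the Baer--Suzuki theorem. So $z$ belongs to $C_{O_p(G)}(O^p(G))$. This is a normal $p$-subgroup on which $G$ acts as a $p$-group, so it lies in $Z$.

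(b) Let $K$ be the smallest closed normal subgroup with $G/K$ pronilpotent. If $K$ is finite, take an open normal subgroup $M$ with $M\cap K=1$. For each open normal subgroup $L\le M$ of $G$, a long enough commutator $[M,G,\dots,G]$ lies in $M\cap KL=L$. Hence $M\le Z$.

For the converse, we claim that $[K,Z]=1$ and that $K\cap Z$ lies in the closure of $K'$. Granting this, if $Z$ is open then the center of $K$ has finite index in $K$. By Schur's theorem \cite[10.1.4]{Rob}, $K'$ is then finite. So $K\cap Z$ is finite, and therefore so is $K$.

It is enough to check the claim for finite $G$. The first part follows from the standard relation $[\gamma_i(G),Z_i(G)]=1$. For the second, we factor out $K'$ and show that $K\cap Z=1$ when $K$ is abelian. Let $P$ be the Sylow $p$-subgroup of $K$, and $A$ the Hall $p'$-subgroup of the nilpotent group $G/K$. By coprime action, $P=C\times[P,A]$ with $C=C_P(A)$, and $P\cap Z\le C$. Both factors are normal in $G$, so $[K,G]=K$ implies $[C,G]=C$. But $G$ acts on the $p$-group $C$ as a $p$-group, so $C=1$.
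\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
By Lemma~\ref{hyper}, conditions (3) and (4) are both equivalent to $Z_\infty(G)$ being open. They imply (2), because $\Omega_\NN(G)\subseteq\Omega_\NN(x,G)$ for all $x$, and (2) clearly implies (1). So assume (1). We must find an open subgroup of $G$ inside $Z_\infty(G)$.

By Theorem~\ref{general}, the closed subset $\Theta_\NN$ of $G\times G$ has positive measure. By Lemma~\ref{density}, applied in $G\times G$, it fills more than three quarters of some set $uN\times vN$ with $N$ open and normal in $G$. By Corollary~\ref{cosets}(a), $N$ is pronilpotent.

Let $T$ be a transversal of $N$ in $G$. Since $T$ is finite, Lemma~\ref{density} provides a single open normal subgroup $M\le N$ of $G$ such that, for each $t\in T$, the set $\Omega_\NN(t,G)$ fills more than half of some coset of $M$. By Corollary~\ref{cosets}(b), $M\langle t\rangle$ is pronilpotent for every $t\in T$.

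We show that $M\le Z_\infty(G)$. Pass to any finite continuous quotient of $G$, keeping the same notation for images, and let $V$ be a chief factor of $G$ below $M$. It is a $p$-group for some prime $p$. The nilpotent normal subgroup $N$ centralizes $V$, and each $t\in T$ acts on $V$ as a $p$-element because $M\langle t\rangle$ is nilpotent. As $G=NT$, the group $G/C_G(V)$ is a $p$-group. It therefore fixes a nontrivial element of $V$, and so $V$ is central. Thus all chief factors below $M$ are central, and $M$ lies in the hypercenter.
\end{proof}

\begin{remark}
To obtain the open pronilpotent subgroup $N$ we used only the inequality $P_\NN(G,G)>0$. This reproves the profinite form of Wilson's theorem \cite{Wnil}, although it gives no bound for $|G:N|$. By \eqref{fubini}, the inequality holds as soon as the elements $x$ with $P_\NN(x,G)>0$ form a set of positive measure. This weaker hypothesis therefore already makes $G$ virtually pronilpotent, which answers a question raised after Theorem 9 in the arXiv version of \cite{GLO}.
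\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} A. Abdollahi and M. Zarrin, \emph{Non-nilpotent graph of a group}, Comm. Algebra \textbf{38} (2010), 4390--4403.

\bibitem{Casolo} C. Casolo, \emph{On the subnormalizer of a $p$-subgroup}, J. Pure Appl. Algebra \textbf{77} (1992), 231--238.

\bibitem{DLMS} E. Detomi, A. Lucchini, M. Morigi and P. Shumyatsky, \emph{Probabilistic properties of profinite groups}, arXiv:2304.04573.

\bibitem{Folland} G. B. Folland, \emph{Real analysis: modern techniques and their applications}, 2nd ed., Wiley, New York, 1999.

\bibitem{GLO} M. Garonzi, A. Lucchini and N. Otmen, \emph{Profinite groups with many elements with large nilpotentizer and generalizations}, arXiv:2505.16589.

\bibitem{Gheri} P. Gheri, \emph{Subnormalizers and the degree of nilpotence in finite groups}, Proc. Amer. Math. Soc., doi:10.1090/proc/15080; arXiv:2001.08128.

\bibitem{Gor} D. Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

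\bibitem{GKPS} R. Guralnick, B. Kunyavski\u{\i}, E. Plotkin and A. Shalev, \emph{Thompson-like characterizations of the solvable radical}, J. Algebra \textbf{300} (2006), 363--375.

\bibitem{KR} R. Kn\"orr and G. R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. (2) \textbf{39} (1989), 48--60.

\bibitem{KOS} L. A. Kurdachenko, J. Otal and I. Ya. Subbotin, \emph{On a generalization of Baer theorem}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2597--2602.

\bibitem{LP} L. L\'evai and L. Pyber, \emph{Profinite groups with many commuting pairs or involutions}, Arch. Math. (Basel) \textbf{75} (2000), 1--7.

\bibitem{Quillen} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

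\bibitem{Wsol} J. S. Wilson, \emph{The probability of generating a soluble subgroup of a finite group}, J. London Math. Soc. (2) \textbf{75} (2007), 431--446.

\bibitem{Wnil} J. S. Wilson, \emph{The probability of generating a nilpotent subgroup of a finite group}, Bull. London Math. Soc. \textbf{40} (2008), 568--580.

\end{thebibliography}

\end{document}
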